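\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\begin{document}

\title{Advice Is No Substitute for Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been known for over thirty years that, in the black-box world, deciding a majority is weaker than counting exactly. This paper shows that advice does not close the gap, and that quantum advice opens a gap of its own.

First, we show that $\cl{\oplus P}\not\subset\cl{PP/poly}$ relative to a random oracle. As far as we know, no oracle was previously known to separate even $\cl{PSPACE}$ from $\cl{PP/poly}$. The separation is essentially optimal: a $\cl{PP}$ machine needs $(1-o(1))2^n$ bits of advice, nearly the whole truth table. It follows from a strong direct product theorem, which says that $m$ small perceptrons compute the parities of $m$ disjoint blocks with probability at most $(1/2+o(1))^m$, even if each perceptron sees every block.

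Second, we give a quantum oracle relative to which $\cl{QMA/qpoly}\neq\cl{QMA/poly}$. Aaronson and Drucker proved that a $\cl{BQP}$ machine can always trade trusted quantum advice for classical advice and an untrusted quantum proof. Our oracle shows that a $\cl{QMA}$ verifier cannot make the same trade in a black-box way, even with the help of interaction and multiple provers.
\end{abstract}

\section{Introduction}

One of the oldest lower bounds in computer science is the theorem of Minsky and Papert \cite{mp} that the sign of a low-degree polynomial cannot compute parity. In the language of complexity classes, there is an oracle relative to which $\cl{\oplus P}\not\subset\cl{PP}$, as Tor\'an \cite{toran} showed. Aspnes, Beigel, Furst, and Rudich \cite{abfr} then proved that a random oracle will do.

What if the $\cl{PP}$ machine gets advice? One might expect this to be a technicality, but $\cl{PP}$ is unusually good at taking advice. Beigel \cite{beigel} gave an oracle relative to which $\cl{PP}$ does not contain $\cl{P}^{\cl{NP}}$. Yet $\cl{PP/poly}$ contains the whole polynomial hierarchy relative to every oracle \cite{tarui,to}. It also contains $\cl{BQP/qpoly}$ \cite{aar:adv}, and with randomized advice $\cl{PP}$ contains every language whatsoever \cite{aar:adv,aar:merlin}. So could advice also let a $\cl{PP}$ machine count? Might $\cl{PP/poly}$ equal $\cl{PSPACE/poly}$ in every relativized world?

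This paper answers no. It then turns to another class sandwiched between $\cl{QMA/poly}$ and $\cl{PSPACE/poly}$, namely $\cl{QMA}$ with quantum advice.

\subsection{On $\cl{PP}$ and Classical Advice}

Let the oracle contain a block of $N\approx 2^n$ random bits for each input $x\in\{0,1\}^n$, and put $x$ in $L$ if its block has odd parity. In Section \ref{PP} we show that, with probability $1$, a $\cl{PP}$ machine needs $(1-o(1))2^n$ bits of advice to decide $L$. With $2^{n/2}$ bits it cannot even do noticeably better than guessing. The advice may depend on the entire oracle.

Why doesn't this follow from what was known? The usual way to handle $S$ bits of advice is to show that each fixed advice string works with probability much less than $2^{-S}$. For constant-depth circuits that is no problem, since their correlation with parity is tiny. Indeed, Cai \cite{cai} showed that small constant-depth circuits cannot compute $m$ parities even with $m-1$ arbitrary ``help bits.'' But a $\cl{PP}$ machine corresponds to a \emph{perceptron}, the sign of a low-degree polynomial, and already the majority function has correlation of order $1/\sqrt N$ with parity. Taking the XOR of several outputs does not help, since an XOR of parities is just another parity. So the correlation bound of \cite{abfr} handles only $O(\log N)$ bits of advice. This is a fixed polynomial in $n$, and the $\cl{PP/poly}$ machine gets to pick a larger one.

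Sensitivity bounds, including the recent proof of the asymptotic Gotsman--Linial conjecture \cite{gl}, run into a related difficulty. Suppose the advice reveals the total number of $1$'s in all the blocks. That takes only $O(n)$ bits, and yet no two oracles with the same advice differ in a single position.

What we need is a \emph{strong direct product theorem}: the probability that $m$ perceptrons get $m$ parities right should keep falling like $2^{-m}$, long after it has dropped below $1/N$. Theorem \ref{dpt} gives exactly that, even when $m$ is far larger than $N$.

The proof is short. We multiply the perceptrons together, over all inputs and all dyadic scales, into one positive polynomial $Q$. This $Q$ is a common denominator for the rational approximations of Newman \cite{newman} and of Beigel, Reingold, and Spielman \cite{brs}. Common denominators were used by Beigel \cite{beigel:maj} to merge majority gates, and a product of this kind was used by Aaronson \cite{aar:subtle} to control exponentially many $\cl{PP}$ computations at once. We then apply Smolensky's degree-halving trick \cite{smolensky} \emph{separately in every block}. The result is a linear injection from the functions supported on the set where all the perceptrons are right, into a space that holds only about a $2^{-m}$ fraction of all monomials. Two things make this work. The degree of $Q$ is huge, but it is small \emph{per block}. And the approximation errors affect only a matrix that we need to be nonsingular, so they never appear as an additive term in the probability.

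\subsection{On $\cl{QMA}$ and Quantum Advice}

In $\cl{QMA/qpoly}$, the verifier receives two quantum states: an advice state, which is trusted but depends only on the input length, and a witness, which can depend on the input but is not trusted. Aaronson \cite{aar:merlin} proved that $\cl{QMA/qpoly}\subseteq\cl{PSPACE/poly}$, and also that \emph{randomized} advice is no more useful to $\cl{QMA}$ than deterministic advice. Later Aaronson and Drucker \cite{ad} proved that $\cl{BQP/qpoly}\subseteq\cl{QMA/poly}$: Merlin can supply the advice state, and classical advice can tell Arthur how to test it. These results invite the guess that $\cl{QMA/qpoly}=\cl{QMA/poly}$. After all, Merlin is already there, so why not have him send the advice too?

Quantum advice is known to beat classical advice for $\cl{BQP}$, relative to a quantum oracle by Aaronson and Kuperberg \cite{ak}, and relative to a classical oracle by Bostanci, Huang, and Vaikuntanathan \cite{bhv}. But an advantage for $\cl{BQP}$ is just the kind that the Aaronson--Drucker theorem lets Merlin erase. To our knowledge, no separation of any kind was known for $\cl{QMA}$.

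In Section \ref{QMA} we give a quantum oracle relative to which the guess is false. The oracle recognizes exponentially many quantum ``keys.'' All but one of them are master keys, which have a witness for every claim, true or false. The remaining key has witnesses only for true claims, and it serves as the advice. Classical advice cannot describe this key, since it is a random state. Nor can Merlin certify it, since \emph{the only thing special about it is what it fails to open}.

\subsection{Outlook}

The classes in this paper fit into two chains:
\begin{align*}
\cl{BQP/qpoly}&\subseteq\cl{QMA/poly}\subseteq\cl{PP/poly}\subseteq\cl{PSPACE/poly},\\
\cl{BQP/qpoly}&\subseteq\cl{QMA/poly}\subseteq\cl{QMA/qpoly}\subseteq\cl{PSPACE/poly}.
\end{align*}
We separate the last link of the first chain relative to almost every classical oracle, and the middle link of the second chain relative to a quantum oracle. Either separation without an oracle would imply $\cl{PSPACE}\not\subset\cl{P/poly}$. We do not obtain a classical oracle for the second separation, and we do not decide whether $\cl{QMA/qpoly}\subseteq\cl{PP/poly}$.

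\section{The Oracle for $\cl{PP/poly}$}\label{PP}

For integers $d,b\geq1$, a \emph{$(d,b)$-perceptron} is a real polynomial $p$ of degree at most $d$ such that $1\leq|p(y)|\leq2^b$ at every point $y$ of the Boolean cube. Its output is $\sgn p(y)$. Our one tool from approximation theory is the following standard lemma \cite{newman,brs}.

\begin{lemma}[Newman; Beigel--Reingold--Spielman]\label{rational}
For integers $b,r\geq1$, let
\[
R(t)=\prod_{k=0}^{b}\left(t+2^k\right)^{2r},\qquad s(t)=\frac{R(t)-R(-t)}{R(t)+R(-t)}.
\]
If $1\leq|t|\leq2^b$, then $R(t)+R(-t)>0$ and $|s(t)-\sgn t|\leq2\cdot9^{-r}$.
\end{lemma}

\begin{proof}
Since $s$ is odd, assume $t>0$. Each ratio $|2^k-t|/(2^k+t)$ is at most $1$, and the one with $2^k\leq t<2^{k+1}$ is at most $1/3$. So $R(t)>0$ and $0\leq R(-t)\leq9^{-r}R(t)$.
\end{proof}

Divide $y\in\{-1,1\}^{mN}$ into $m$ blocks of $N$ variables each, and let $\chi_i(y)$ be the product of the variables in block $i$. Here is the direct product theorem.

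\begin{theorem}\label{dpt}
Let $N$ be odd, and let $p_1,\ldots,p_m$ be $(d,b)$-perceptrons, each of which may depend on all $mN$ variables. Set
\[
r=\lceil\log_9(4m)\rceil,\qquad \eta=\frac{4\sqrt{r(b+1)d}}{N^{1/4}}.
\]
Then for uniformly random $y$,
\[
\Pr\left[\sgn p_i(y)=\chi_i(y)\text{ for all }i\right]\leq\left(\frac{e^{\eta}}{2}\right)^m.
\]
\end{theorem}

\begin{proof}
Let $G$ be the set of $y$ on which all $m$ perceptrons are right. We work in the space of real functions on $\{-1,1\}^{mN}$, with the Euclidean norm $\|\cdot\|$. The multilinear monomials form an orthogonal basis. We index them by tuples $S=(S_1,\ldots,S_m)$, where $S_i$ is the set of variables from block $i$ that appear.

Call block $i$ \emph{high} in $S$ if $|S_i|>N/2$, and define the \emph{excess} of $S$ as
\[
\operatorname{ex}(S)=\sum_{i=1}^m\max\left\{0,\,|S_i|-N/2\right\}.
\]
Let $D=2r(b+1)d$, and let $\mathcal V$ be the span of the monomials of excess at most $mD$. The heart of the proof is this claim.

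\begin{quote}
\emph{There is an injective linear map from the functions supported on $G$ into $\mathcal V$. Hence $|G|\leq\dim\mathcal V$.}
\end{quote}

To build the map, take $R$ and $s$ from Lemma \ref{rational}, and let
\[
Q=\prod_{i=1}^m\bigl(R(p_i)+R(-p_i)\bigr),\qquad s_i=s(p_i).
\]
Then $Q>0$ on the whole cube. For $T\subseteq\{1,\ldots,m\}$, write $s_T=\prod_{i\in T}s_i$ and $\chi_T=\prod_{i\in T}\chi_i$. The function
\[
Qs_T=\prod_{i\in T}\bigl(R(p_i)-R(-p_i)\bigr)\prod_{i\notin T}\bigl(R(p_i)+R(-p_i)\bigr)
\]
is a polynomial of degree at most $mD$. Let $P_T$ be the orthogonal projection onto the span of the monomials whose set of high blocks is exactly $T$, so that $\sum_TP_T$ is the identity. Now define
\[
Mf=\sum_Ts_T\,\chi_T\cdot(P_Tf).
\]
Our map will be $f\mapsto Q\cdot Mf$.

First we check that it lands in $\mathcal V$. We have
\[
Q\cdot Mf=\sum_T(Qs_T)\cdot(\chi_T\cdot P_Tf).
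\]
Multiplying a monomial by $\chi_i$ replaces $S_i$ by its complement. So no monomial of $\chi_T\cdot P_Tf$ has a high block, and each one has excess $0$. Multiplying by a single variable raises the excess by at most $1$. Therefore multiplying by $Qs_T$ leaves every monomial with excess at most $mD$.

Next we check injectivity. Let $e_i=s_i\chi_i-1$, and $e_U=\prod_{i\in U}e_i$. By Lemma \ref{rational}, at every point of $G$ we have
\[
|e_i|\leq2\cdot9^{-r}\leq\frac1{2m}.
\]
Since $s_T\chi_T=\prod_{i\in T}(1+e_i)=\sum_{U\subseteq T}e_U$, we can rewrite $M$ as
\[
Mf=\sum_Ue_U\cdot(H_Uf),\qquad\text{where }H_U=\sum_{T\supseteq U}P_T.
\]
Each $H_U$ is an orthogonal projection, and the term with $U=\emptyset$ is $f$ itself. Writing $1_G$ for the indicator function of $G$, it follows that
\[
\|1_G\cdot(Mf-f)\|\leq\sum_{U\neq\emptyset}\left(\frac1{2m}\right)^{|U|}\|H_Uf\|
\leq\left(\left(1+\frac1{2m}\right)^m-1\right)\|f\|\leq0.65\,\|f\|.
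\]
Suppose $f$ is supported on $G$ and $Q\cdot Mf=0$. Then $Mf=0$, since $Q$ never vanishes. So the left side above equals $\|f\|$, which forces $f=0$. This proves the claim.

It remains to count monomials. If $S$ is uniformly random, then the $|S_i|$ are independent and binomially distributed. Each is below $N/2$ with probability $1/2$, and takes any particular value with probability at most $1/\sqrt N$. So for every $\lambda>0$,
\[
\E\left[e^{-\lambda\max\{0,|S_i|-N/2\}}\right]\leq\frac12+\frac1{\sqrt N}\sum_{j\geq0}e^{-\lambda(j+1/2)}
\leq\frac12+\frac1{\lambda\sqrt N}\leq\frac12\exp\left(\frac2{\lambda\sqrt N}\right).
\]
By the claim and Markov's inequality,
\[
\frac{|G|}{2^{mN}}\leq\Pr_S\left[\operatorname{ex}(S)\leq mD\right]\leq e^{\lambda mD}\,\E\left[e^{-\lambda\operatorname{ex}(S)}\right]
\leq\left(\frac12\exp\left(\lambda D+\frac2{\lambda\sqrt N}\right)\right)^m.
\]
Taking $\lambda^2=2/(D\sqrt N)$ makes the inner exponent equal to $(8D/\sqrt N)^{1/2}=\eta$.
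\end{proof}

A standard argument \cite{ps} turns this into a bound on getting \emph{most} of the parities right.

\begin{corollary}\label{chernoff}
In the setting of Theorem \ref{dpt}, let $Z$ be the number of $i$ for which $\sgn p_i(y)=\chi_i(y)$. Then for all $\gamma>0$,
\[
\Pr\left[Z\geq(e^\eta/2+\gamma)m\right]\leq e^{-2\gamma^2m}.
\]
\end{corollary}

\begin{proof}
Let $\theta=e^\eta/2$, and assume $\theta<1$, since otherwise there is nothing to prove. Given a set $I$ of blocks, fix the variables outside $I$ and apply Theorem \ref{dpt}. This shows that the perceptrons in $I$ are all right with probability at most $\theta^{|I|}$. So for $\lambda>0$,
\[
\E\left[e^{\lambda Z}\right]=\sum_I(e^\lambda-1)^{|I|}\Pr[\text{all of }I\text{ are right}]\leq\left(1+(e^\lambda-1)\theta\right)^m\leq e^{(\lambda\theta+\lambda^2/8)m},
\]
where the last step is Hoeffding's lemma. Now use Markov's inequality with $\lambda=4\gamma$.
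\end{proof}

We can now give the oracle separation. To make sense of very long advice, we let machines have random access to the advice string.

\begin{theorem}\label{random}
With probability $1$ over a random oracle $A$, there is a language $L\in\cl{\oplus P}^A$ with the following property. For every unbounded-error probabilistic oracle machine running in time $2^{n/10}$, and for all but finitely many $n$:
\begin{enumerate}
\item[(i)] No advice string of at most $(1-2^{-n/10})2^n$ bits makes the machine decide $L$ on all of $\{0,1\}^n$.
\item[(ii)] No advice string of at most $2^{n/2}$ bits makes the machine decide $L$ on a $1/2+2^{-n/10}$ fraction of $\{0,1\}^n$.
\end{enumerate}
In particular, $\cl{\oplus P}^A\not\subset\cl{PP}^A/\cl{poly}$.
\end{theorem}

\begin{proof}
For $x\in\{0,1\}^n$, let block $x$ consist of the variables $(-1)^{A(xz)}$, where $z$ ranges over the nonzero strings in $\{0,1\}^n$. So there are $m=2^n$ blocks, each of size $N=2^n-1$. Put $x\in L$ if and only if $\chi_x=-1$. Clearly $L\in\cl{\oplus P}^A$.

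Fix a machine, a length $n$, an advice string, and all the oracle bits outside these $m$ blocks. We can assume that the machine is clocked, so that for every oracle it makes at most $t=\lceil2^{n/10}\rceil$ queries and flips exactly $t$ coins. Let $g_x$ be the number of accepting coin sequences on input $x$, minus the number of rejecting ones. This is an integer-valued polynomial of degree at most $t$ in the remaining variables, and the machine accepts if and only if $g_x>0$. Hence $p_x=1-2g_x$ is a $(t,t+2)$-perceptron, and the machine is right on $x$ if and only if $\sgn p_x=\chi_x$.

Theorem \ref{dpt} applies with
\[
\eta=O\left(\sqrt n\,2^{n/10-n/4}\right)=o\left(2^{-n/10}\right).
\]
There are fewer than $2^{S+1}$ advice strings of length at most $S$. So by the union bound, (i) fails at length $n$ with probability at most
\[
2^{(1-2^{-n/10})2^n+1}\cdot2^{-2^n}e^{\eta2^n}=2^{-\Omega(2^{9n/10})}.
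\]
For (ii), we use Corollary \ref{chernoff} with $\gamma=2^{-n/10}/2$. For large $n$ this bounds the failure probability by
\[
2^{2^{n/2}+1}\exp\left(-2^{4n/5}/2\right).
\]
Both bounds are summable over $n$. By the Borel--Cantelli lemma, each machine satisfies (i) and (ii) for all but finitely many $n$ with probability $1$, and there are only countably many machines.
\end{proof}

Four remarks are in order.

\begin{enumerate}
\item[(1)] Since $\cl{\oplus P}\subseteq\cl{P}^{\cl{PP}}\subseteq\cl{PSPACE}$, we get $\cl{PP/poly}\neq\cl{PSPACE/poly}$ relative to a random oracle. Also, the inclusion $\cl{PP}^{\cl{PH}}\subseteq\cl{PP/poly}$ relativizes \cite{tarui,to}, so $L$ is not even in $\cl{PP}^{\cl{PH}}/\cl{poly}$.

\item[(2)] We can say exactly how many adaptive $\cl{PP}$ queries it takes to escape from $\cl{PP/poly}$. Beigel, Reingold, and Spielman \cite{brs} showed that $\cl{P}^{\cl{PP}[O(\log n)]}=\cl{PP}$ relative to every oracle. Conversely, let $f(n)\leq n$ be any polynomial-time computable function with $f(n)=\omega(\log n)$, and use blocks of size $N=2^{f(n)}-1$. Binary search finds the number of $1$'s in a block with $f(n)$ queries to $\cl{PP}$. For polynomial-time machines we still have $\eta=o(1)$. So $\cl{P}^{\cl{PP}[f(n)]}\not\subset\cl{PP/poly}$ relative to a random oracle.

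\item[(3)] If $d,b=N^{o(1)}$ and $m\leq N^{1/5}$, then $\eta m=o(1)$, and the bound in Theorem \ref{dpt} is $(1+o(1))2^{-m}$. So perceptrons cannot compute $m$ parities with $m-1$ help bits, whereas $m$ help bits trivially suffice. Here the help bits are arbitrary functions of the input, and each of their values selects its own list of $m$ perceptrons.

This extends Cai's theorem \cite{cai} to constant-depth circuits of size $2^{N^{o(1)}}$ with a majority gate at each output. For by \cite{tarui}, a constant-depth circuit of size $w$ agrees on each input, with probability $1-\delta$, with a random integer polynomial whose degree and log-magnitude are $\operatorname{polylog}(w/\delta)$. Substitute such polynomials below the majority gates. On a given input only $m$ circuits matter, so some choice of polynomials yields perceptrons that are right on $90\%$ of the inputs. With $S$ help bits this gives $0.9\leq(1+o(1))2^{S-m}$, and hence $S\geq m$.

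\item[(4)] The modulus $2$ is not special. Appendix \ref{MOD} shows that $\cl{Mod}_q\cl{P}\not\subset\cl{PP/poly}$ relative to a random oracle, for every $q\geq2$.
\end{enumerate}

\section{The Oracle for $\cl{QMA/qpoly}$}\label{QMA}

A \emph{quantum oracle} \cite{ak} is a sequence of unitaries $\mathcal U=(U_1,U_2,\ldots)$ that an algorithm can apply, with a control qubit if it likes. Our unitaries will be reflections, so access to their inverses comes for free. In both $\cl{QMA/poly}$ and $\cl{QMA/qpoly}$, we require completeness $2/3$ and soundness $1/3$ only when the verifier is given the correct advice.

We will use two known facts. The first is the hybrid argument of Bennett et al.\ \cite{bbbv}.

\begin{lemma}[Hybrid argument]\label{hybrid}
Suppose a quantum algorithm makes $T$ possibly controlled queries to a unitary $U$, and accepts with probability $\acc(U)$. Let $\ket{\psi_t}$ be its purified state just before query $t$. Then for every unitary $U'$,
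\[
|\acc(U)-\acc(U')|\leq\sum_{t=1}^T\bigl\|(U-U')\ket{\psi_t}\bigr\|,
\]
where $U-U'$ acts on the query register.
\end{lemma}

The second is concentration of Haar measure \cite[Theorem 5.17]{meckes}. Kretschmer \cite{kretschmer} applied it to the maximum acceptance probability of a $\cl{QMA}$ verifier, and we will do the same.

\begin{lemma}[Haar concentration]\label{haar}
Let $F$ be a real function of finitely many independent Haar-random unitaries, each of dimension at least $K$. Suppose $F$ is $\Lambda$-Lipschitz with respect to the $\ell_2$-sum of the Frobenius distances. Then for all $\delta>0$,
\[
\Pr\bigl[|F-\E F|\geq\delta\bigr]\leq2\exp\left(-\frac{(K-2)\delta^2}{24\Lambda^2}\right).
\]
\end{lemma}

\begin{theorem}\label{qma}
There exist a quantum oracle $\mathcal U$ and a language $L$ such that both $L$ and its complement are in $\cl{QMA}^{\mathcal U}/\cl{qpoly}$, but $L\notin\cl{QMA}^{\mathcal U}/\cl{poly}$.
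\end{theorem}

\begin{proof}
We start with a single input length $n$, and set $K=2^n$. A \emph{claim} is a pair $u=(x,c)$ with $x\in\{0,1\}^n$ and $c\in\{0,1\}$, to be read as ``$L(x)=c$.'' Choose independent Haar-random unitaries: one called $B$ of dimension $K$, and one called $V_u$ of dimension $K^2$ for each claim $u$. For $a\in\{1,\ldots,K\}$, define the \emph{key} $\ket{k_a}=B\ket a$ and the \emph{witnesses} $\ket{w_{u,a}}=V_u\ket a$. The projectors
\[
\pi_{u,a}=\proj u\otimes\proj{k_a}\otimes\proj{w_{u,a}}
\]
are mutually orthogonal. Given a set $C$ of claims and an index $j$, let
\[
\Pi_*=\sum_{u,a}\pi_{u,a},\qquad \Pi_{C,j}=\Pi_*-\sum_{u\notin C}\pi_{u,j},
\]
and let $U_*=I-2\Pi_*$ and $U_{C,j}=I-2\Pi_{C,j}$. Thus in $U_*$ every key is a master key, while in $U_{C,j}$ key $j$ has witnesses only for the claims in $C$.

Choose $L\cap\{0,1\}^n$ uniformly at random, let $C$ be the set of true claims, and set $U_n=U_{C,1}$. Do this independently for every $n$.

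The upper bound is immediate. The advice is $\ket{k_1}$. To check a claim $u$ with a witness $\ket\varphi$, the verifier uses one controlled query to measure $\Pi_{C,1}$ on $\ket u\ket{k_1}\ket\varphi$. If $u$ is true, then the witness $\ket{w_{u,1}}$ is accepted with certainty. If $u$ is false, then every witness is rejected with certainty.

For the lower bound, fix a verifier that makes $T\leq2^{n/4}$ queries and takes at most $S\leq2^{n/4}$ bits of classical advice. Also fix the oracle at all lengths other than $n$. For the moment, fix an advice string $\alpha$ and an input $x$ as well. Let $\acc_\sigma(U)$ be the probability that the verifier accepts the witness $\sigma$ when $U_n=U$, and let
\[
v(U)=\sup_\sigma\acc_\sigma(U),\qquad\mu=\E[v(U_*)].
\]
The number $\mu$ does not depend on $C$. We claim that for every fixed $C$,
\begin{equation}\label{mean}
\bigl|\E[v(U_{C,1})]-\mu\bigr|\leq\frac{2T}{\sqrt K}.
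\end{equation}

For one direction, we show that a witness does not notice when a random key is weakened. Fix $B$, the $V_u$, and $\sigma$, and let $\ket{\psi_t}$ be the states in the run with oracle $U_*$. The projectors $\Pi_*-\Pi_{C,j}$, for $j=1,\ldots,K$, are mutually orthogonal. So by Cauchy--Schwarz,
\[
\frac1K\sum_{j=1}^K\bigl\|(U_*-U_{C,j})\ket{\psi_t}\bigr\|\leq\frac2{\sqrt K}.
\]
Lemma \ref{hybrid} then gives
\[
\frac1K\sum_{j=1}^Kv(U_{C,j})\geq\acc_\sigma(U_*)-\frac{2T}{\sqrt K}.
\]
Take the supremum over $\sigma$, and then the expectation. All the $U_{C,j}$ have the same distribution, since Haar measure is invariant under permuting columns. Hence $\E[v(U_{C,1})]\geq\mu-2T/\sqrt K$.

For the other direction, we show that a witness does not notice when the first key is promoted to a master key. Condition on $B$ and on all the vectors $\ket{w_{u,a}}$ that occur in $\Pi_{C,1}$. This determines $U_{C,1}$. Each missing vector $\ket{w_{u,1}}$, with $u\notin C$, is still a uniformly random unit vector in a subspace of dimension $K^2-K+1\geq K$. Different claims occupy orthogonal subspaces, so the conditional expectation of the projector $\Pi_*-\Pi_{C,1}$ has operator norm at most $1/K$. Now fix $\sigma$, and let $\ket{\psi_t}$ be the states in the run with oracle $U_{C,1}$. These states are determined by what we conditioned on, so
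\[
\E\,\bigl\|(U_*-U_{C,1})\ket{\psi_t}\bigr\|\leq\frac2{\sqrt K}.
\]
By Lemma \ref{hybrid}, the conditional expectation of $v(U_*)$ is at least $\acc_\sigma(U_{C,1})-2T/\sqrt K$. Taking the supremum over $\sigma$ and averaging gives $\mu\geq\E[v(U_{C,1})]-2T/\sqrt K$. This proves (\ref{mean}).

Next we show that $v$ is almost always close to its mean. For fixed $C$, we can write $U_{C,1}=WJW^\dagger$, where $J$ is a fixed diagonal reflection and
\[
W=\sum_u\proj u\otimes B\otimes V_u.
\]
If we replace $B$ and the $V_u$ by $B'$ and $V'_u$, then $W$ changes in operator norm by at most $\|B-B'\|+\max_u\|V_u-V'_u\|$. This is at most $\sqrt2$ times the distance used in Lemma \ref{haar}. So by Lemma \ref{hybrid}, $v(U_{C,1})$ is a $2\sqrt2\,T$-Lipschitz function of the unitaries. Combining Lemma \ref{haar} with (\ref{mean}), we find that for large $n$,
\[
\Pr\left[|v(U_{C,1})-\mu|\geq\frac1{10}\right]\leq\exp\left(-\Omega(K/T^2)\right)\leq\exp\left(-\Omega(2^{n/2})\right).
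\]

Now let $\alpha$ and $x$ vary, and write $v_{\alpha,x}$ and $\mu_{\alpha,x}$ accordingly. There are fewer than $2^{S+1+n}$ pairs $(\alpha,x)$. So except with probability $\exp(-\Omega(2^{n/2}))$, every $v_{\alpha,x}(U_n)$ is within $1/10$ of $\mu_{\alpha,x}$. In that case the only set that the verifier could decide with advice $\alpha$ is
\[
L_\alpha=\left\{x\in\{0,1\}^n:\mu_{\alpha,x}\geq1/2\right\}.
\]
But the sets $L_\alpha$ were defined without reference to $L\cap\{0,1\}^n$, which is uniformly random. It equals one of them with probability at most $2^{S+1-2^n}$.

Thus the probability that our verifier has any correct advice at length $n$ tends to $0$. So it decides $L$ with probability $0$. Since there are countably many verifiers, almost every choice of $\mathcal U$ and $L$ satisfies the theorem.
\end{proof}

We add two remarks.

\begin{enumerate}
\item[(1)] The proof never used that $\sigma$ is a witness state. It used only that $\sigma$ ranges over a set that does not depend on the oracle, and that each fixed $\sigma$ yields a $T$-query algorithm. So $\sigma$ could just as well be a pair of unentangled witnesses, or a complete strategy for one or more all-powerful provers. Hence the same $L$ lies outside $\cl{QMA(2)/poly}$, $\cl{QIP/poly}$, and $\cl{MIP^*/poly}$ relative to $\mathcal U$. Without an oracle, by contrast, $\cl{QMA/qpoly}\subseteq\cl{PSPACE/poly}\subseteq\cl{IP/poly}$ \cite{aar:merlin,shamir}.

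\item[(2)] This oracle does not separate $\cl{QMA/qpoly}$ from $\cl{PP/poly}$. The part of $\Pi_{C,1}$ that belongs to a claim has rank $K$ if the claim is true, and rank $K-1$ if it is false. An unbounded-error quantum machine can tell which by testing the maximally mixed state.
\end{enumerate}

\section{Open Problems}

The most obvious question lies between our two results: is there an oracle, even a quantum one, relative to which $\cl{QMA/qpoly}\not\subset\cl{PP/poly}$? Theorem \ref{dpt} relies on the extreme sensitivity of parity, which seems to be of no use to a $\cl{QMA}$ verifier, so a different idea may be needed.

Three further questions seem worth attention.

\begin{itemize}
\item Is there a \emph{classical} oracle relative to which $\cl{QMA/qpoly}\neq\cl{QMA/poly}$?

\item Does Theorem \ref{dpt} hold with no bound on $b$, that is, for polynomial threshold functions with arbitrary weights? For $m=1$ a bound of this kind is known \cite{abfr}.

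\item Is there an oracle relative to which $\cl{PSPACE}\not\subset\cl{P}^{\cl{PP}}/\cl{poly}$? By remark (2) in Section \ref{PP}, parity already becomes easy with slightly more than logarithmically many adaptive queries, for blocks of slightly superpolynomial size.
\end{itemize}

\appendix
\section{Appendix: Other Moduli}\label{MOD}

Barrington and Straubing \cite{bs} used complex polynomials to extend the parity lower bound of \cite{abfr} to other moduli. Complex characters do the same for our lower bound against advice.

\begin{theorem}
For every $q\geq2$, we have $\cl{Mod}_q\cl{P}^A\not\subset\cl{PP}^A/\cl{poly}$ with probability $1$ over a random oracle $A$.
\end{theorem}

\begin{proof}
Give each $x\in\{0,1\}^n$ a block of $2^n$ slots, each holding $\lceil\log_2q\rceil$ oracle bits. Read a slot as an integer, and call it \emph{blank} if that integer is at least $q$. Let $L$ consist of the pairs $(x,c)$, with $c\in\mathbb Z_q$, such that the nonblank slots of block $x$ do not sum to $c$ modulo $q$. Then $L\in\cl{Mod}_q\cl{P}^A$.

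With probability $1-o(1)$, each of the $m=2^n$ blocks has at least $N=2^{n-2}$ nonblank slots. Condition on which slots are blank, and on the whole oracle apart from the first $N$ nonblank slots of each block. What remains is a uniformly random $y\in\mathbb Z_q^{mN}$. Let $\sigma_i\in\mathbb Z_q$ be the sum of block $i$ of $y$, and let $\omega=e^{2\pi\sqrt{-1}/q}$. Say that a function has degree at most $d$ if it is a linear combination of characters $\omega^{S\cdot y}$ in which $S$ has at most $d$ nonzero entries. Each remaining oracle bit has degree at most $1$.

Fix a $\cl{PP}$ machine and an advice string. As in Theorem \ref{random}, and after shifting $c$ by the sum of the fixed slots, we get real functions $p_{i,c}$ of degree $d=\operatorname{poly}(n)$ with $1\leq|p_{i,c}|\leq2^b$, where $b=\operatorname{poly}(n)$. The machine is right on all pairs $(x,c)$ exactly when $y$ lies in
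\[
G=\left\{y:\text{for all }i,c,\ \ p_{i,c}(y)>0\Longleftrightarrow\sigma_i(y)=c\right\}.
\]
We will show that $G$ has density $e^{-\Omega(m)}$. The theorem then follows by a union bound over advice strings, and by countability of the machines.

Use Lemma \ref{rational} with $r=\lceil\log_9(2q^2m)\rceil$, set $D=2r(b+1)d$, and let
\[
Q=\prod_{i,c}\bigl(R(p_{i,c})+R(-p_{i,c})\bigr),\qquad h_{i,j}=\sum_{c\in\mathbb Z_q}\omega^{jc}\,\frac{1+s(p_{i,c})}2.
\]
On $G$, the function $e_{i,j}=\omega^{-j\sigma_i}h_{i,j}-1$ has absolute value at most $q\,9^{-r}$. Let the \emph{type} of $S_i\in\mathbb Z_q^N$ be its most frequent entry, with ties going to the smallest. Let $P_{i,j}$ project onto the characters whose $i^{th}$ block has type $j$. These projections commute. Define
\[
Mf=\sum_{j_1,\ldots,j_m}\Bigl(\prod_i\omega^{-j_i\sigma_i}h_{i,j_i}\Bigr)\cdot\bigl(P_{1,j_1}\cdots P_{m,j_m}f\bigr).
\]
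Expand the product in terms of the $e_{i,j}$, and use the fact that $\sum_jP_{i,j}$ is the identity. Each set $U$ of blocks contributes $q^{|U|}$ terms, so
\[
\|1_G\cdot(Mf-f)\|\leq\left(\left(1+q^29^{-r}\right)^m-1\right)\|f\|\leq0.65\,\|f\|.
\]
Hence $f\mapsto Q\cdot Mf$ is injective on the complex functions supported on $G$.

Let $n_c(S_i)$ be the number of entries of $S_i$ equal to $c$, and let the excess of $S_i$ be $\max_cn_c(S_i)-n_0(S_i)$. Multiplying by $\omega^{-j\sigma_i}$ turns a block of type $j$ into a block of excess $0$. Changing one entry changes the excess by at most $2$, and $Q\prod_ih_{i,j_i}$ has degree at most $qmD$. So every character in $Q\cdot Mf$ has total excess at most $2qmD$. In particular, only $o(m)$ of its blocks have excess above $N^{1/4}$.

In a uniformly random character, on the other hand, each block independently satisfies $n_1-n_0>N^{1/4}$ with probability $1/2-o(1)$, by the central limit theorem. By a Chernoff bound, only an $e^{-\Omega(m)}$ fraction of the characters can occur in the image of our map. That fraction bounds the density of $G$.
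\end{proof}

\end{document}
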